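\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CD}{\mathcal D}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Local analytic rigidity of actions by isometries]{A short proof of the local analytic rigidity of Diophantine actions by isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stolovitch and Zhao proved that a small analytic perturbation of a Diophantine action by isometries is analytically conjugate to that action whenever it is formally conjugate to it, provided the harmonic cochains form a finite-dimensional space. We give a short proof of their theorem, which does not need this proviso. The linearized equation is treated by a finite sum over the group, the error is estimated on the real manifold only, and the three lines theorem controls the complex domain.
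\end{abstract}

\maketitle

\section{Introduction and main result}

Let $M$ be a compact connected real analytic manifold without boundary, with an analytic Riemannian metric $g$. Let $\pi$ be an action of a finitely presented group $G$ by analytic isometries of $M$. We ask when a nearby action $\pi_0$ by analytic diffeomorphisms is analytically conjugate to $\pi$.

For a Diophantine rotation of the circle, the question was answered by Arnold \cite{Ar}, and the global theory is due to Herman \cite{He} and Yoccoz \cite{Yo}. Moser \cite{Mo90} treated commuting smooth circle maps. In higher dimension, smooth perturbations of isometric actions were studied by Fisher--Margulis \cite{FM}, Fisher \cite{Fi}, Dolgopyat--Krikorian \cite{DK} and DeWitt \cite{DW}. The analytic problem on a general $M$ was taken up by Stolovitch and Zhao \cite{SZ}, and our purpose is to simplify the proof of their main theorem.

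Given generators $S$ and relators $\mathcal R$ of $G$, the action of $\pi$ on vector fields yields a complex
$$
L^2(M,TM)\stackrel{d_0}{\longrightarrow}L^2(M,TM)^S\stackrel{d_1}{\longrightarrow}L^2(M,TM)^{\mathcal R}
$$
and an operator $\square:=d_0d_0^*+d_1^*d_1$. The action is \emph{Diophantine} if the non-zero eigenvalues of $\square$ decay at most polynomially along the spectrum of the Laplacian. The perturbation is \emph{formally conjugate} to $\pi$ if the conjugacy equation can be solved, with arbitrarily small error, within a fixed small $C^1$-neighborhood of the identity. Here is the main result; see Theorem \ref{thm-conj} for the exact statement.

\begin{thm}\label{thm-main}
Let $\pi$ be a Diophantine $G$-action by analytic isometries of $M$. Every analytic $G$-action that is sufficiently close to $\pi$ and formally conjugate to $\pi$ is analytically conjugate to $\pi$.
\end{thm}

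With the additional assumption $\dim\Ker\square<\infty$, this is \cite[Theorems 1.1 and 3.6]{SZ}.

\medskip

\noindent{\it Idea of proof.} As in \cite{SZ}, we run a Newton scheme on shrinking complex neighborhoods of $M$, called Grauert tubes, and we use the formal conjugacy to bound the obstruction to the linearized equation. In \cite{SZ} each step improves a Hardy norm on a tube. This requires the K\"ahler geometry of the tubes, Boutet de Monvel's theorem \cite{BdM}, growth estimates for complexified eigenvectors, Weyl's law, and a holomorphic version of Moser's composition lemma \cite{Mo69}. We replace these tools by three observations. Let $P$ be the tuple of vector fields describing the perturbation, and let $\eps$ be its size on $M$.

First, $P$ is much closer to a coboundary than to zero. Indeed, once an approximate conjugacy is normalized by averaging, the Diophantine condition makes its $L^2$-distance to the identity at most a positive power of $\eps$. Its displacement then nearly solves $d_0v=P$. This bounds the whole obstruction at once, without $d_1$ and without separating a harmonic part.

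Second, an equally good \emph{analytic} solution is given by a truncated Neumann series in the random walk operator of $G$. That operator is an average of isometries, so it does not increase the supremum norm on any tube. A power of $|\ln\eps|$ terms suffice. Hence no spectral theory is needed in the complex domain.

Third, it is enough to decrease the error on $M$ itself. A function that is bounded on a tube and very small on $M$ is small on a slightly thinner tube, by the three lines theorem along complexified geodesics.

Several ingredients are classical. Embedding by eigenfunctions is due to Bochner \cite{Bo}, and equivariant embeddings to Mostow and Palais (see \cite{Mw}). Averaging a map and retracting it onto $M$ is the usual way of conjugating nearby compact group actions; compare \cite{Pa}. Averaging operators over generators appear in \cite{FM,DK,DW}, and our truncated series is Landweber's iteration \cite{La}. Hadamard interpolation is used in analytic KAM theory by F\'ejoz \cite{Fe}.\footnote{We compare throughout with the version of \cite{SZ} whose title is given in the bibliography. We recall that a later revision, which we have not been able to consult, also covers smooth actions, and finite families of isometries under a finitely differentiable conjugacy assumption. We therefore claim no priority for weakening the hypotheses; our contribution is the proof.}

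\medskip

With a few more lines, the same scheme gives \cite[Theorems 1.2 and 3.7]{SZ}, the analytic counterpart of a theorem of Fisher \cite{Fi}.

\begin{thm}\label{thm-H1-intro}
If $\pi$ is Diophantine and $\Ker d_1=\IM d_0$, then every analytic $G$-action sufficiently close to $\pi$ is analytically conjugate to $\pi$.
\end{thm}

\noindent{\it Plan of the paper.} Section \ref{sec-geom} contains the geometric preliminaries, and Section \ref{sec-action} the precise statements. The linearized equation is studied in Section \ref{sec-lin}, and the iteration is carried out in Section \ref{sec-KAM}. No result of \cite{SZ} is used in the proofs.

\section{Equivariant embedding and Grauert tubes}\label{sec-geom}

Let $n=\dim M\geq1$. We write $A\lesssim B$ for $A\leq CB$. The positive constants $c,C$ may change from line to line. They depend only on $(M,g)$ and, from Section \ref{sec-lin} on, on the fixed data $\pi,S,\mathcal R,\sigma,\tau,r_0$ of Section \ref{sec-action}.

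\subsection{Equivariant embedding}

\begin{lemma}
There is an analytic embedding $M\subset\R^\nu$ in which the isometry group of $M$ acts through an orthogonal representation.
\end{lemma}

\begin{proof}
The eigenfunctions of the Laplace--Beltrami operator are analytic, by elliptic regularity, and span a dense subspace of $C^\infty(M)$. Smooth embeddings into a Euclidean space exist and are $C^1$-open. Hence some finite sum of eigenspaces contains the components of an embedding. Isometries act orthogonally on this sum, so an orthonormal basis $(e_1,\dots,e_\nu)$ of it is the required map.
\end{proof}

We fix this embedding, which need not be isometric, and regard vector fields and self-maps of $M$ as maps $M\to\R^\nu$. For such a map $u$, let $|u|_0$ be the supremum of its Euclidean length. Put $|u|_{C^1}:=|u|_0+\sup|Du\,\xi|$, where $\xi$ runs over the $g$-unit tangent vectors. The $L^2$-norm of a vector field with respect to $g$ is denoted by $\|\cdot\|$. For tuples we take the Hilbert sum of the $L^2$-norms, and the maximum of the other norms.

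Let $\Pi(x)$ be the Euclidean orthogonal projection onto $T_xM$. Let $R$ be the nearest point retraction of a tubular neighborhood onto $M$. By compactness,
\begin{equation}\label{chord}
|(\id-\Pi(x))(y-x)|\lesssim|y-x|^2,\qquad |u(y)-u(x)|\lesssim|u|_{C^1}|y-x|
\end{equation}
for $x,y\in M$. A vector field $v\neq0$ has length at least $|v|_0/2$ on some ball of radius $c|v|_0/|v|_{C^1}$. Integrating over this ball gives
\begin{equation}\label{L2-sup}
|v|_0\lesssim\|v\|^{a}|v|_{C^1}^{1-a},\qquad a:=\frac2{n+2}.
\end{equation}

Let $\CD_\eta$ be the set of $C^1$ maps $h:M\to M$ with $|h-\id|_{C^1}\leq\eta$. For small $\eta$ these are diffeomorphisms, and their inverses and pairwise compositions lie in $\CD_{C\eta}$. The second inequality in \eqref{chord} gives
\begin{equation}\label{compose}
\Big|h_1\circ\dots\circ h_l-\id-\sum_{i=1}^l(h_i-\id)\Big|_0\lesssim l^2\eta^2,\qquad h_1,\dots,h_l\in\CD_\eta .
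\end{equation}
If $\phi$ is the time-one map of a vector field $w$ with $|w|_{C^1}\leq\eta\leq1$, then Gronwall's lemma and the same inequality give
\begin{equation}\label{flow}
\phi^{\pm1}\in\CD_{C\eta},\qquad |\phi^{\pm1}-\id\mp w|_0\lesssim\eta^2 .
\end{equation}

\subsection{Grauert tubes}

Complexifying local parametrizations of $M$ gives a complex $n$-dimensional submanifold $\tilde M\supset M$ of a neighborhood of $M$ in $\C^\nu$. The Riemannian exponential is analytic, so $\Exp_x\xi\in\tilde M$ is defined for all small $\xi\in T_xM\otimes\C$. Along the zero section of $TM$, the map $(x,\xi)\mapsto\Exp_x(i\xi)$ has the invertible differential $(\dot x,\dot\xi)\mapsto\dot x+i\dot\xi$. For small $r_*>0$ it is therefore a diffeomorphism from a neighborhood of $\{|\xi|_g\leq2r_*\}$ onto an open subset of $\tilde M$. The \emph{Grauert tubes} \cite{GS,LS} are the sets
$$
M_r:=\{\rho<r\},\qquad\text{where }\ \rho(\Exp_x(i\xi)):=|\xi|_g .
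$$
Put $M_0:=M$ and $X:=M_{2r_*}$. The set $X$ is bounded, and by compactness of its closure,
\begin{equation}\label{lip}
|\rho(z)-\rho(z')|\lesssim|z-z'|,\qquad z,z'\in X.
\end{equation}
Isometries commute with $\Exp$, so their matrices preserve $\rho$. We take $r_*$ so small that $\Pi$ extends holomorphically near $\overline X$.

From now on $0<r\leq r_*$. If $u:M\to\R^\nu$ extends holomorphically to $M_r$, we put $|u|_r:=\sup_{M_r}|u|$. Let $\Gamma_r$ be the space of vector fields on $M$ with a bounded holomorphic extension to $M_r$. These extensions are tangent to $\tilde M$, by analytic continuation. Fix finitely many holomorphic charts covering $\overline X$. By \eqref{lip}, each point of $M_{r-\delta}$, $0<\delta\leq r$, is the center of a coordinate polydisc of radius $c\delta$ contained in $M_r$. In particular, Cauchy's inequality gives
\begin{equation}\label{cauchy}
|u|_{C^1}\lesssim r^{-1}|u|_r .
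\end{equation}

\begin{lemma}\label{lem-3lines}
If $u$ is bounded and holomorphic on $M_r$, then $|u|_{tr}\leq|u|_0^{1-t}|u|_r^{t}$ for $0<t<1$.
\end{lemma}

\begin{proof}
Let $\alpha:\R\to M$ be a unit speed geodesic. For $s\in\R$, the map $z\mapsto\Exp_{\alpha(s)}((z-s)\dot\alpha(s))$ extends $\alpha$ holomorphically to the disc $|z-s|<r$. These extensions agree on overlaps. Thus $\alpha$ extends to the strip $|\IM z|<r$, with
$$\alpha(s+iy)=\Exp_{\alpha(s)}(iy\dot\alpha(s))\in M_r.$$
The function $u\circ\alpha$ is bounded by $|u|_r$ on the strip and by $|u|_0$ on $\R$. Hadamard's three lines theorem gives $|u(\alpha(iy))|\leq|u|_0^{1-t}|u|_r^{t}$ for $0\leq y\leq tr$. Every point of $M_{tr}$ equals $\alpha(iy)$ for some such $\alpha$ and $y$.
\end{proof}

\subsection{Spectral decomposition of vector fields}

Let $\Delta\geq0$ be the Hodge Laplacian on $1$-forms, transferred to vector fields by $g$. It is a second order operator with analytic coefficients, and it commutes with isometries. Decreasing $r_*$ once and for all, we may assume that its coefficients are holomorphic near $\overline X$. The space $L^2(M,TM)$ is the orthogonal sum of the finite-dimensional spaces $E_\lambda:=\Ker(\Delta-\lambda^2)$, $\lambda\geq0$, which consist of smooth fields. We write $v=v^{\leq N}+v^{>N}$ for the splitting into the parts with $\lambda\leq N$ and $\lambda>N$.

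\begin{lemma}\label{lem-tail}
Let $N\geq1$. Then $\|v^{>N}\|\lesssim N^{-1}|v|_{C^1}$ for every $C^1$ vector field $v$, and $\|v^{>N}\|\lesssim e^{-crN}|v|_r$ for every $v\in\Gamma_r$.
\end{lemma}

\begin{proof}
The quadratic form of $\Delta$ involves only first derivatives. Hence $\|\Delta^{1/2}v\|\lesssim|v|_{C^1}$, which proves the first bound. For the second, Cauchy's inequality gives $|\Delta v|_{t-\delta}\leq(C_1/\delta)^2|v|_t$ for $0<\delta\leq t\leq r$, with a constant $C_1$. Applying this $j$ times with $\delta=r/j$, we get
$$
\|v^{>N}\|\leq N^{-2j}\|\Delta^jv\|\lesssim\Big(\frac{C_1j}{rN}\Big)^{2j}|v|_r .
$$
Take $j=\lfloor rN/(eC_1)\rfloor$. If this integer is zero, the claim is trivial.
\end{proof}

\section{Local rigidity of actions by isometries}\label{sec-action}

\subsection{Group action and cohomology}

Let $S$ be a finite symmetric generating set of $G$, and put $k:=\#S$. We identify $\pi(\gamma)$ with its matrix. The closure $K$ of $\pi(G)$ in $O(\nu)$ is a compact group of isometries of $(M,g)$. It acts on maps $u:M\to\R^\nu$ by
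$$
A\cdot u:=A\circ u\circ A^{-1},
$$
and we abbreviate $\pi(\gamma)\cdot u$ to $\gamma\cdot u$. This action is the push-forward on vector fields, and conjugation on self-maps of $M$. It preserves all the norms of Section \ref{sec-geom}, and it commutes with $\Pi$, $R$ and $\Delta$.

For a vector field $v$ and a tuple $P=(P_\gamma)_{\gamma\in S}$ of vector fields, we have
$$
(d_0v)_\gamma:=v-\gamma\cdot v,\qquad d_0^*P=\sum_{\gamma\in S}(P_\gamma-\gamma^{-1}\cdot P_\gamma).
$$
If $G$ is presented by a finite set $\mathcal R$ of words $W=\gamma_1\cdots\gamma_l$ in $S$, we also put
$$
(d_1P)_W:=\sum_{i=1}^l(\gamma_1\cdots\gamma_{i-1})\cdot P_{\gamma_i},\qquad\square:=d_0d_0^*+d_1^*d_1 .
$$
Telescoping shows that $d_1d_0=0$. All these operators respect the decomposition into the spaces $E_\lambda$.

\subsection{Precise statement of the theorems}

\begin{defi}[{\cite[Definition 3.3]{SZ}}]
The action $\pi$ is \textbf{Diophantine} if there are $\sigma>0$ and $\tau\geq0$ such that, for every $\lambda$, the non-zero eigenvalues of $\square$ on $E_\lambda^S$ are at least $\sigma(1+\lambda)^{-\tau}$.
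\end{defi}

Since $\square d_0=d_0(d_0^*d_0)$, a Diophantine action satisfies, for every $\lambda$:
\begin{equation}\label{D}
\text{the non-zero eigenvalues of $d_0^*d_0$ on $E_\lambda$ are at least $\sigma(1+\lambda)^{-\tau}$.}
\end{equation}
This condition, of the kind introduced by Dolgopyat \cite{Do}, does not involve the relators. It is all that the main theorem requires.

\begin{defi}
Let $\pi'$ be a $G$-action by analytic diffeomorphisms of $M$.
\begin{enumerate}
\item[(i)] It is \textbf{$(r,\eps)$-close} to $\pi$ if each $\pi'(\gamma)$, $\gamma\in S$, extends to a holomorphic map $M_r\to X$ and satisfies $|\pi'(\gamma)-\pi(\gamma)|_0\leq\eps$.
\item[(ii)] It is \textbf{$\zeta$-formally conjugate} to $\pi$ if
$$
\inf_{h\in\CD_\zeta}\ \max_{\gamma\in S}\ |\pi'(\gamma)\circ h-h\circ\pi(\gamma)|_0=0 .
$$
\end{enumerate}
\end{defi}

\begin{thm}\label{thm-conj}
Let $\pi$ satisfy \eqref{D}, and let $0<r_0\leq r_*$. There are $\eps_*,\zeta_*>0$ with the following property. If $\pi_0$ is $(r_0,\eps_*)$-close and $\zeta_*$-formally conjugate to $\pi$, then there is an analytic diffeomorphism $\Phi$ of $M$ such that $\Phi^{-1}\circ\pi_0(\gamma)\circ\Phi=\pi(\gamma)$ for all $\gamma\in G$.
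\end{thm}

\begin{thm}\label{thm-H1}
If $\pi$ is Diophantine and $\Ker\square=0$, the same conclusion holds without the assumption of formal conjugacy.
\end{thm}

\begin{remark}
These statements contain \cite[Theorems 3.6 and 3.7]{SZ}, for the following reasons.

The perturbation in \cite{SZ} is $\pi_0(\gamma)=\Exp\{P_0(\gamma)\}\circ\pi(\gamma)$, where $P_0$ has small norm $\eps_0$ in a Hardy space. This is a Hilbert space of fields holomorphic on a fixed neighborhood of $M$, and its norm dominates $\|\cdot\|$. By the closed graph theorem it also dominates $|\cdot|_{r_0}$, for a fixed small $r_0$. So $\pi_0$ is $(r_0,C\eps_0)$-close to $\pi$.

Formal conjugacy in \cite{SZ} means that $h^{-1}\circ\pi_0(\gamma)\circ h$, $\gamma\in S$, can be made arbitrarily $C^1$-close to $\pi(\gamma)$, with $h=\Exp\{y\}$ and $y$ an analytic field of $C^1$-norm less than $\zeta<|\ln\eps_0|^{-1/3}$. Such $h$ lie in $\CD_{C\zeta}$, and $C\zeta\leq\zeta_*$ for small $\eps_0$.

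Finally, $\Ker\square=\Ker d_1\cap(\IM d_0)^\perp$. This space is zero if the first cohomology vanishes, either on $L^2(M,TM)$ or on each irreducible summand.
\end{remark}

\section{The linearized equation}\label{sec-lin}

We assume \eqref{D} from now on. Let $Q$ be the orthogonal projection of $L^2(M,TM)^S$ onto $\Ker d_0^*$. Thus $\|QP\|$ is the distance from $P$ to $\IM d_0$, and $Q$ preserves each $E_\lambda^S$.

\subsection{Approximate inverse of $d_0$}

\begin{lemma}\label{lem-solve}
Let $P\in\Gamma_r^S$, let $N\geq1$, and let $J\geq1$ be an integer. There is $w\in\Gamma_r$ such that $|w|_t\leq J|P|_t$ for all $0\leq t\leq r$, and
$$
\|P-d_0w\|\leq\|QP\|+\|P^{>N}\|+e^{-cJN^{-\tau}}\|P\| .
$$
\end{lemma}

\begin{proof}
Put $T:=\id-\frac1{4k}d_0^*d_0$, $B:=\id-\frac1{4k}d_0d_0^*$, and
$$
w:=\frac1{4k}\sum_{j=0}^{J-1}T^jd_0^*P .
$$
The operator $Tv=\frac12v+\frac1{4k}\sum_{\gamma\in S}(\gamma\cdot v+\gamma^{-1}\cdot v)$ is a convex combination of isometries for $|\cdot|_t$. Since $|d_0^*P|_t\leq2k|P|_t$, the first bound follows.

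From $d_0T=Bd_0$ we get $d_0w=\sum_{j<J}B^j(\id-B)P$, that is, $P-d_0w=B^JP$. Moreover $0\leq B\leq\id$, because $\|d_0v\|^2\leq4k\|v\|^2$. Now write
$$
P=QP+(\id-Q)P^{>N}+(\id-Q)P^{\leq N}.
$$
The operator $B^J$ does not increase the norms of the first two terms. On each spectral block, $d_0d_0^*$ and $d_0^*d_0$ have the same non-zero eigenvalues. So by \eqref{D}, the last term is a sum of eigenvectors of $B$ with eigenvalues in $[0,1-\frac\sigma{4k}(1+N)^{-\tau}]$. This gives the second bound.
\end{proof}

\subsection{Estimate of the obstruction}

To a $G$-action $\pi'$ by analytic diffeomorphisms we attach its displacements and their tangential parts,
\begin{equation}\label{def-P}
p_\gamma:=\pi'(\gamma)\circ\pi(\gamma)^{-1}-\id,\qquad P_\gamma:=\Pi p_\gamma,\qquad\gamma\in S.
\end{equation}
Put $\beta:=2/(\tau+2)\leq1$. For $0<\eta\leq1$, the choice $N=\eta^{-\beta}$ gives $N^{\tau/2}\eta=N^{-1}=\eta^\beta$.

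\begin{prop}\label{prop-obs}
There is $\zeta_1>0$ with the following property. Suppose that either
\begin{enumerate}
\item[(a)] $\pi'$ is $\zeta_1$-formally conjugate to $\pi$, or
\item[(b)] $\pi$ is Diophantine and $\Ker\square=0$.
\end{enumerate}
If $0<\eta\leq1$ and $|p|_{C^1}\leq\eta$, then $\|QP\|\lesssim\eta^{1+\beta}$.
\end{prop}

\begin{proof}[Proof in case (a)]
Choose $h\in\CD_{\zeta_1}$ such that
\begin{equation}\label{defect}
|\pi'(\gamma)\circ h-h\circ\pi(\gamma)|_0\leq\eta^2,\qquad\gamma\in S.
\end{equation}
We first normalize $h$. Let a bar denote the average $\bar h:=\int_KA\cdot h\,dA$ for the Haar probability measure. Then $|\bar h-\id|_{C^1}\leq\zeta_1$. For small $\zeta_1$, the map $\psi:=R\circ\bar h$ therefore lies in $\CD_{C\zeta_1}$ and is a diffeomorphism. It commutes with $K$. Hence $h\circ\psi^{-1}$ also satisfies \eqref{defect}, and its average is $\bar h\circ\psi^{-1}$. Replacing $h$ by $h\circ\psi^{-1}$, we may assume that
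$$
h\in\CD_{C\zeta_1},\qquad R\circ\bar h=\id .
$$

Put $u:=h-\id$ and $v:=\Pi u$. Then $|v|_{C^1}\lesssim1$. By \eqref{chord}, $|u|\leq2|v|$ pointwise if $\zeta_1$ is small. The normalization says that $\bar u$ is normal to $M$, so $\bar v=\Pi\bar u=0$. A field in $E_\lambda\cap\Ker d_0$ is fixed by $\pi(G)$, hence by $K$, and is thus orthogonal to $v$. Consequently \eqref{D} and Lemma \ref{lem-tail} give
\begin{equation}\label{poincare}
\|v\|\leq\|v^{\leq N}\|+\|v^{>N}\|\lesssim N^{\tau/2}\|d_0v\|+N^{-1},\qquad N\geq1.
\end{equation}

Since $\pi'(\gamma)\circ h\circ\pi(\gamma)^{-1}=(\id+p_\gamma)\circ(\id+\gamma\cdot u)$, inequality \eqref{defect} reads
$$
|p_\gamma\circ(\id+\gamma\cdot u)-(u-\gamma\cdot u)|_0\leq\eta^2 .
$$
By \eqref{chord}, the first term differs pointwise from $p_\gamma$ by at most $C\eta|\gamma\cdot u|\leq2C\eta|\gamma\cdot v|$. Applying $\Pi$ and integrating, we obtain
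\begin{equation}\label{near}
\|P-d_0v\|\lesssim\eta\|v\|+\eta^2 .
\end{equation}
In particular $\|d_0v\|\lesssim\eta$. Then \eqref{poincare} with $N=\eta^{-\beta}$ gives $\|v\|\lesssim\eta^\beta$. Returning to \eqref{near}, we conclude that $\|QP\|\leq\|P-d_0v\|\lesssim\eta^{1+\beta}$.
\end{proof}

Case (b) is needed only for Theorem \ref{thm-H1}.

\begin{proof}[Proof in case (b)]
A relator $\gamma_1\cdots\gamma_l$ acts trivially under both $\pi$ and $\pi'$. Hence the maps $h_i:=\id+(\gamma_1\cdots\gamma_{i-1})\cdot p_{\gamma_i}$ satisfy $h_1\circ\dots\circ h_l=\id$. Using \eqref{compose} and applying $\Pi$, we get $\|d_1P\|\lesssim\eta^2$. For $N\geq1$, the cochain $q:=QP^{\leq N}$ satisfies $d_0^*q=0$ and $d_1q=(d_1P)^{\leq N}$. Therefore
$$\sigma(1+N)^{-\tau}\|q\|^2\leq\langle\square q,q\rangle=\|d_1q\|^2\lesssim\eta^4.$$
By Lemma \ref{lem-tail}, $\|QP\|\leq\|q\|+\|P^{>N}\|\lesssim N^{\tau/2}\eta^2+N^{-1}\eta$. Take $N=\eta^{-\beta}$.
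\end{proof}

\section{KAM scheme -- Proof of Theorems \ref{thm-conj} and \ref{thm-H1}}\label{sec-KAM}

Put $\kappa:=a\beta/2$, with $a$ as in \eqref{L2-sup}.

\subsection{One KAM step}

\begin{prop}\label{prop-step}
The following holds for all sufficiently small $\eps>0$ and all $r\in[r_0/2,r_0]$. Put
$$\ell:=|\ln\eps|,\qquad r^+:=(1-2\ell^{-1/2})r.$$
Let $\pi'$ be $(r,\eps)$-close to $\pi$, and assume (a) or (b) of Proposition \ref{prop-obs}. Then there is an analytic diffeomorphism $\phi$ of $M$, extending to a holomorphic map $M_{r^+}\to M_r$ with $|\phi-\id|_{r^+}\leq1/\ell$, such that $\pi^+:=\phi^{-1}\circ\pi'\circ\phi$ is $(r^+,\eps^{1+\kappa})$-close to $\pi$.
\end{prop}

\begin{proof}
Define $p$ and $P$ by \eqref{def-P}. Let $w$ be given by Lemma \ref{lem-solve} with
$$N:=\ell^2,\qquad J:=\lceil\ell^{2\tau+2}\rceil,$$
and let $\phi$ be the time-one map of $w$. We have $|p|_0\leq\eps$ and $|p|_r\leq\operatorname{diam}X$. Hence Lemmas \ref{lem-3lines} and \ref{lem-solve} give
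\begin{equation}\label{all-tubes}
|p|_{tr}+|w|_{tr}\lesssim J\eps^{1-t},\qquad0<t<1.
\end{equation}
We use this for two values of $t$.

\smallskip

\noindent{\it The complex domain.} Put $\delta:=r\ell^{-1/2}$, so that $r^+=r-2\delta$. With $t=1-\ell^{-1/2}$, we get for small $\eps$
$$
|p|_{r-\delta}+|w|_{r-\delta}\leq CJe^{-\sqrt\ell}\leq1/\ell .
$$
For small $\eps$, by \eqref{lip}, a displacement of length at most $1/\ell$ changes $\rho$ by at most $\delta/3$. So a trajectory of $\pm w$ starting in $M_{r-4\delta/3}$ stays in a compact subset of $M_{r-\delta}$ up to time one, and moves by at most $1/\ell$. Recall also that $\pi(\gamma)$ preserves $\rho$. Thus each of $\phi$, $\pi'(\gamma)$ and $\phi^{-1}$ is holomorphic on $M_{r-4\delta/3}$ and increases $\rho$ there by at most $\delta/3$. Their composition $\pi^+(\gamma)$ is therefore a holomorphic map $M_{r^+}\to M_{r-\delta}\subset X$, and $\phi$ has the stated properties.

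\smallskip

\noindent{\it The error on $M$.} With $t=1/\ell$ we have $\eps^{1-t}=e\,\eps$. So \eqref{all-tubes} and \eqref{cauchy} give, for small $\eps$,
$$
|p|_{C^1}+|w|_{C^1}\leq C\ell J\eps\leq\eta:=\ell^{2\tau+4}\eps\leq1 .
$$
Put $q:=P-d_0w$. Then $|q|_{C^1}\lesssim\eta$. By Lemma \ref{lem-solve}, Proposition \ref{prop-obs} and Lemma \ref{lem-tail},
$$
\|q\|\lesssim\eta^{1+\beta}+e^{-c\ell^2}\lesssim\eta^{1+\beta}.
$$
Hence $|q|_0\lesssim\eta^{1+2\kappa}$ by \eqref{L2-sup}. On the other hand, \eqref{compose}, \eqref{flow} and \eqref{chord} give, uniformly on $M$,
\begin{align*}
\pi^+(\gamma)\circ\pi(\gamma)^{-1}&=\phi^{-1}\circ(\id+p_\gamma)\circ(\gamma\cdot\phi)\\
&=\id-w+p_\gamma+\gamma\cdot w+O(\eta^2)=\id+q_\gamma+O(\eta^2).
\end{align*}
Therefore $|\pi^+(\gamma)-\pi(\gamma)|_0\leq C(\ell^{2\tau+4}\eps)^{1+2\kappa}\leq\eps^{1+\kappa}$ for small $\eps$.
\end{proof}

\subsection{Convergence}

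Fix $\zeta_*>0$ so small that the elements of $\CD_{\zeta_*}$ are diffeomorphisms, and that $f^{-1}\circ h\in\CD_{\zeta_1}$ for all $f,h\in\CD_{\zeta_*}$. Define
$$
\eps_m:=\eps_*^{(1+\kappa)^m},\qquad\ell_m:=|\ln\eps_m|=(1+\kappa)^m\ell_0,\qquad r_{m+1}:=(1-2\ell_m^{-1/2})r_m .
$$
The sums of the geometric series $\sum\ell_m^{-1/2}$ and $\sum\ell_m^{-1}$ tend to zero with $\eps_*$. We can therefore choose $\eps_*$ so small that Proposition \ref{prop-step} holds for all $\eps\leq\eps_*$, that $r_m\geq r_0/2$ for all $m$, and that, by \eqref{cauchy},
\begin{equation}\label{choice}
|u|_{r_0/2}\leq\sum_{m\geq0}\ell_m^{-1}\quad\Longrightarrow\quad|u|_{C^1}\leq\zeta_* .
\end{equation}

Starting from $\Phi_0:=\id$, we construct analytic diffeomorphisms $\Phi_m$ of $M$, holomorphic on $M_{r_m}$, such that
\begin{equation}\label{induction}
\pi_m:=\Phi_m^{-1}\circ\pi_0\circ\Phi_m\ \text{ is $(r_m,\eps_m)$-close to $\pi$},\qquad|\Phi_m-\id|_{r_m}\leq\sum_{j<m}\ell_j^{-1}.
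\end{equation}
Suppose $\Phi_m$ is given. By \eqref{choice}, $\Phi_m\in\CD_{\zeta_*}$. In Theorem \ref{thm-conj}, approximate conjugacies $h\in\CD_{\zeta_*}$ for $\pi_0$ yield approximate conjugacies $\Phi_m^{-1}\circ h\in\CD_{\zeta_1}$ for $\pi_m$, since $\Phi_m^{-1}$ is Lipschitz. So $\pi_m$ satisfies (a). In Theorem \ref{thm-H1}, (b) holds by assumption. In both cases Proposition \ref{prop-step} provides a diffeomorphism $\phi_m$. Then $\Phi_{m+1}:=\Phi_m\circ\phi_m$ satisfies \eqref{induction} with $m+1$ in place of $m$, because
$$
\Phi_{m+1}-\id=(\Phi_m-\id)\circ\phi_m+(\phi_m-\id).
$$

By Montel's theorem, a subsequence of $(\Phi_m)$ converges locally uniformly on $M_{r_0/2}$ to a holomorphic map $\Phi$. This map sends $M$ to $M$ and lies in $\CD_{\zeta_*}$ by \eqref{choice}. It is therefore an analytic diffeomorphism of $M$. For $\gamma\in S$ we have $\pi_0(\gamma)\circ\Phi_m=\Phi_m\circ\pi_m(\gamma)$, and $\pi_m(\gamma)\to\pi(\gamma)$ uniformly on $M$. In the limit,
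$$
\pi_0(\gamma)\circ\Phi=\Phi\circ\pi(\gamma)
$$
for all $\gamma\in S$, and hence for all $\gamma\in G$. This proves Theorems \ref{thm-conj} and \ref{thm-H1}. \qed

\end{document}
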